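\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp $L^p$ estimates for the lattice point discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^d$ be a convex body with smooth boundary of positive curvature. We study the $L^p(dx\,d\mu(r-R))$ norm of the lattice point discrepancy of $r\Omega-x$, divided by $r^{(d-1)/2}$, as $R\to+\infty$. For every $\Omega$ and every compactly supported measure $\mu$, the critical exponent for boundedness is $2(d+\alpha)/(d-1)$, where $\alpha$ is the Frostman exponent of $\mu$. We also characterize the pairs $(\mu,p)$ for which the norm is bounded for all bodies, and we find the optimal growth at the critical exponent. In particular, Huxley's bound $O(R^2\log R)$ for the fourth moment improves to $o(R^2\log R)$ for smooth ovals, which is best possible, and to $O(R^2\log^{2/3}R)$ for the disc.
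\end{abstract}

\maketitle

\section{Introduction}

Given a bounded domain $\Omega\subset\R^d$, $d\ge2$, a dilation $r>0$ and a translation $x\in\T^d$, the lattice point discrepancy is
\[
\mathcal D(\Omega,r,x)=\#\big(\Z^d\cap(r\Omega-x)\big)-r^d|\Omega|.
\]
Its behaviour for large $r$ is the subject of the Gauss circle problem and of its generalizations. We refer to \cite{IKKN}, and to \cite{Schlie} for a recent account of the results on averages.

In this paper a \emph{body} is a convex body with $C^\infty$ boundary of positive Gaussian curvature which has the origin as an interior point. D. G. Kendall \cite{Kendall} proved that the normalized discrepancy of a body,
\[
\Delta(r,x)=r^{-(d-1)/2}\mathcal D(\Omega,r,x),
\]
is bounded in $L^2(\T^d)$ uniformly in $r\ge1$. Let $\mu$ be a nonzero finite positive Borel measure supported in an interval $[0,L]$. Following L. Colzani, B. Gariboldi and G. Gigante \cite{CGG}, for $p\ge1$ and $R\ge2$ we consider
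\[
I=I(\Omega,\mu,p,R)=\left\{\int_\R\int_{\T^d}|\Delta(R+t,x)|^p\,dx\,d\mu(t)\right\}^{1/p}.
\]
We say that $I$ is bounded if $\sup_{R\ge2}I<+\infty$. Our first result is the sharp form of the main theorems of \cite{CGG}.

\begin{theorem}\label{thm_fourier}
Assume that $|\widehat\mu(\xi)|\le C(1+|\xi|)^{-\beta}$ with $\beta\ge0$, and set
\[
p_\beta=\frac{2(d+\min\{\beta,1\})}{d-1}.
\]
Then for every body, as $R\to+\infty$,
\[
I(\Omega,\mu,p,R)=
\begin{cases}
O(1)&\text{if }p<p_\beta,\\
o(\log^{1/p}R)&\text{if }p=p_\beta\text{ and }\beta\ne1,\\
o(\log^{2/p}R)&\text{if }p=p_\beta\text{ and }\beta=1.
\end{cases}
\]
For every $\beta$ there is such a measure for which $I$ is unbounded for all bodies and all $p>p_\beta$, and for which the estimate at $p=p_\beta$ is best possible in the sense of Theorem \ref{thm_endpoint} (3).
\end{theorem}

The decay of $\widehat\mu$ is in fact not needed. What matters is the concentration of $\mu$, measured by
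\[
\omega(\rho)=\sup_{t\in\R}\mu([t,t+\rho]),\qquad
\alpha(\mu)=\liminf_{\rho\to0}\frac{\log\omega(\rho)}{\log\rho}\in[0,1].
\]
The support functions of bodies form an open subset $\mathcal G$ of $C^\infty(S^{d-1})$, hence a Baire space. A property holds for a \emph{typical} body if it holds on a countable intersection of dense open subsets of $\mathcal G$.

\begin{theorem}\label{thm_exponent}
Let $p(\mu)=2(d+\alpha(\mu))/(d-1)$. For every body, $I$ is bounded if $p<p(\mu)$ and unbounded if $p>p(\mu)$. In the second case, for a typical body $I$ is not bounded by any power of $\log R$.
\end{theorem}

The next theorem decides boundedness also when $p=p(\mu)$.

\begin{theorem}\label{thm_criterion}
Let $s=p(d-1)/2-d$. The following are equivalent.
\begin{itemize}
\item[(a)] $\int_0^1\omega(\rho)\rho^{-s-1}d\rho<+\infty$.
\item[(b)] $I$ is bounded for every body.
\item[(c)] $I$ is bounded for the unit ball.
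\end{itemize}
If these conditions fail, then $I$ is unbounded for a typical body. However, for every $0<s<1$ there are a measure which violates {\rm(a)} and a body for which $I$ is bounded.
\end{theorem}

Thus the critical exponent does not depend on the body, while boundedness at the critical exponent may. As for the growth at this exponent, we prove the following.

\begin{theorem}\label{thm_endpoint}
Let $0\le\alpha\le1$, $b\ge0$ and $p=2(d+\alpha)/(d-1)$. Assume that $\omega(\rho)\le C\rho^\alpha\log^b(2/\rho)$ for $0<\rho\le1$.
\begin{itemize}
\item[(1)] For every body, $I^p=o(\log^{b+1}R)$. If $b=0$, then $\Delta(R+t,x)$ is bounded in weak $L^p(dx\,d\mu(t))$, uniformly in $R$.
\item[(2)] If $\partial\Omega$ is real analytic, then $I^p\le C\log^{2(b+1)/3}R$.
\item[(3)] Assume also that $\omega(\rho)\ge c\rho^\alpha\log^b(2/\rho)$ for $0<\rho\le1$, and let $\varepsilon(R)$ be any positive function tending to zero. Then for a typical body
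\[
\limsup_{R\to+\infty}\frac{I^p}{\varepsilon(R)\log^{b+1}R}=+\infty.
\]
\end{itemize}
\end{theorem}

The case of a Dirac mass reads as follows.

\begin{corollary}\label{cor_dirac}
For every body,
\[
\int_{\T^d}|\mathcal D(\Omega,R,x)|^{2d/(d-1)}dx=
\begin{cases}
o(R^d\log R)&\text{in general},\\
O(R^d\log^{2/3}R)&\text{if $\partial\Omega$ is real analytic}.
\end{cases}
\]
If $d\not\equiv1\pmod4$, the integral exceeds $cR^d\log\log R$ along a sequence $R\to+\infty$.
\end{corollary}

The bound $O(R^d\log R)$ is due to M. Huxley \cite{Huxley} for $d=2$ (see also \cite{Wu}), and to L. Brandolini, L. Colzani, G. Gigante and G. Travaglini \cite{BCGT} for all $d$. These papers require less smoothness, and \cite{BCGT} also contains the weak type estimate for a Dirac mass. For Lebesgue measure on $[0,1]$ we obtain the next corollary.

\begin{corollary}\label{cor_uniform}
For every body, $\int_R^{R+1}\int_{\T^d}|\Delta(r,x)|^pdx\,dr$ is bounded if and only if $p<2(d+1)/(d-1)$. If $p=2(d+1)/(d-1)$, this integral is $o(\log R)$, it is $O(\log^{2/3}R)$ when $\partial\Omega$ is real analytic, and it exceeds $c\log\log R$ along a sequence $R\to+\infty$.
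\end{corollary}

To our knowledge, the best earlier estimates for general measures are those of \cite{CGG}. With $\beta'=\min\{\beta,1\}$, they give boundedness for $p<2(d-\beta')/(d-\beta'-1)$ if $d\ge3$. In the plane they give $p<4+2\beta'$ if $\beta\le2/5$ or if $\Omega$ is an ellipse, and otherwise a smaller range which never goes beyond $54/11$. At the endpoints they lose at least $\log^{1/p}R$. Theorem \ref{thm_fourier} enlarges these ranges when $d=2$, $\beta>2/5$ and $\Omega$ is not an ellipse, when $d=3$ and $0<\beta<1$, and when $d\ge4$ and $\beta>0$. In the other cases it shows that they are optimal, and it improves the endpoint bound. Theorem \ref{thm_exponent} also gives a gain for measures without Fourier decay, such as the measure on the ternary Cantor set.

Two questions are left open. For an individual body such as the disc, we do not close the gap between $\log\log R$ and $\log^{2/3}R$, which resembles the gap in the known bounds for $\zeta(1+it)$. We also do not determine the order of growth for $p>p(\mu)$, a problem whose limiting case $p=+\infty$ contains the Gauss circle problem.

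The main term of $\Delta$ solves a half-wave equation on the torus, with $r$ as the time variable, and we replace the computation of even moments in \cite{CGG} with estimates for this equation. Lemma \ref{lm_strichartz} is a Strichartz estimate \cite{Strichartz} over fractal time, proved by the usual $TT^*$ argument. Estimates of this kind in $\R^d$ are in \cite{CHL,BRRS,LLR}. Lemma \ref{lm_restriction} uses the slicing of a cone as in \cite{Nicola}, and the summation in Lemma \ref{lm_sum} is a variant of an interpolation lemma in \cite{HNS}. Van der Corput's method was applied to support functions in \cite{Muller}. The use of Dirichlet's theorem goes back to Hardy \cite{Hardy}, see also \cite{PS,BCGT}, and the idea of fitting a convex body to the lattice goes back to Jarn\'{\i}k \cite{Jarnik}.

\section{Preliminary lemmas}

We write $e(t)=\exp(2\pi it)$, and $\|t\|$ is the distance of $t$ from $\Z$. We set
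\[
a=\frac{d-1}2,\qquad s(q)=aq-d,\qquad s=s(p),\qquad \kappa=\frac{\pi(d+1)}4 .
\]
Observe that $s(p_1)=1$, where $p_1=2(d+1)/(d-1)$. Since $\omega$ is increasing and subadditive, $\omega(\rho)\ge c\rho$ for $\rho\le1$, and condition (a) is equivalent to $\sum_{j\ge0}2^{js}\omega(2^{-j})<+\infty$.

The support function $g(\xi)=\sup_{y\in\Omega}\xi\cdot y$ is positive, smooth and homogeneous of degree one in $\R^d\setminus\{0\}$. Its Hessian at a unit vector $\xi$ is positive definite on $\xi^\perp$, and its determinant there is $1/\mathcal K(\xi)$, where $\mathcal K(\xi)$ is the curvature of $\partial\Omega$ at the point with outer normal $\xi$. If $\partial\Omega$ is real analytic, so is $g$. Define
\[
A(\xi)=\frac{e^{i\kappa}}{2\pi}\,\mathcal K(\xi/|\xi|)^{-1/2}|\xi|^{-(d+1)/2},\qquad
F(r,x)=\sum_{n\in\Z^d\setminus\{0\}}A(n)e(n\cdot x-rg(n)).
\]
The series converges in $L^2(\T^d)$ for every $r$.

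\begin{lemma}\label{lm_expansion}
For $r\ge1$ one has $\Delta=2\operatorname{Re}F+\mathcal R$, where $\mathcal R(r,\cdot)$ has mean zero and Fourier coefficients $O(r^{-1}|n|^{-(d+3)/2})$, locally uniformly in $g\in\mathcal G$. Moreover, $\|\mathcal R(r,\cdot)\|_{L^p(\T^d)}\le C/r$ for $p\le p_1$.
\end{lemma}

\begin{proof}
The nonzero Fourier coefficients of $\Delta(r,\cdot)$ are $r^{(d+1)/2}\widehat\chi_\Omega(rn)$, $n\ne0$. The method of stationary phase gives, locally uniformly in $g$,
\[
\widehat\chi_\Omega(\xi)=A(\xi)e(-g(\xi))+\overline{A(-\xi)}e(g(-\xi))+O(|\xi|^{-(d+3)/2}).
\]
See \cite{Herz} or \cite[Theorem 4]{BCGT}. The last assertion follows from the Hausdorff--Young inequality, since the conjugate exponent $p_1'=2(d+1)/(d+3)$ satisfies $p_1'(d+3)/2>d$.
\end{proof}

Fix a smooth function $\psi$ supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{j\ge0}\psi(2^{-j}\xi)=1$ for $|\xi|\ge1$. Then $F=\sum_{j\ge0}F_j$, where
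\[
F_j(r,x)=\sum_n\psi(2^{-j}n)A(n)e(n\cdot x-rg(n)),
\]
and
\begin{equation}\label{trivial}
|F_j(r,x)|\le C2^{ja},\qquad \|F_j(r,\cdot)\|_{L^2(\T^d)}^2\le C2^{-j}.
\end{equation}
We shall improve the first inequality by summing along lines that are almost radial. On such lines the first derivatives of $g$ of order at least two do not vanish.

\begin{lemma}\label{lm_derivatives}
There are $c,C>0$ with the following property. For every $k\ge2$ there is $0<\varepsilon_k<1/100$ such that, if the unit vectors $y$ and $\nu$ form an angle $\theta\le10\varepsilon_k$, then
\[
c\theta^2\le|\partial_\nu^ig(y)|/i!\le C\theta^2,\qquad 2\le i\le k.
\]
If $g$ is real analytic, one can take $\varepsilon_k=c2^{-k}$.
\end{lemma}

\begin{proof}
Write $\nu=\cos\theta\,(y+\lambda w)$, with $\lambda=\tan\theta$ and $w$ a unit vector orthogonal to $y$. Let $h(u)=g(y+uw)$, so that $h''(0)\asymp1$, and let $\varphi(\tau)=g(y+\tau(y+\lambda w))$. By homogeneity,
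\[
\varphi(\tau)=(1+\tau)h\Big(\frac{\lambda\tau}{1+\tau}\Big),\qquad
\varphi''(\tau)=\frac{\lambda^2}{(1+\tau)^3}h''\Big(\frac{\lambda\tau}{1+\tau}\Big).
\]
Hence $\varphi^{(i)}(0)/i!=\lambda^2\big((-1)^ih''(0)/2+O_k(\lambda)\big)$ for $2\le i\le k$. In the analytic case, $h''$ is holomorphic and uniformly bounded in a disc independent of $y$ and $w$. Cauchy's inequality on $|\tau|=1/2$ then shows that the term $O_k(\lambda)$ is $O(2^k\lambda)$. Finally, $\partial_\nu^ig(y)=\cos^i\theta\,\varphi^{(i)}(0)$, and $\cos^k\theta\ge1/2$ for our choice of a small $\varepsilon_k$.
\end{proof}

The following estimates are due to van der Corput and to Vinogradov. For (1) see \cite[Theorems 5.9, 5.11, 5.13]{Titchmarsh}. Part (2) is \cite[Theorem 8.25]{IK}, in the version with finitely many derivatives given in \cite[Section 4]{MRSTT}.

\begin{lemma}\label{lm_classical}
Let $X\ge2$ and $B\ge1$. Let $f$ be real and smooth on $[X,2X]$, and let $S=\sum e(f(m))$, the sum being over the integers in a subinterval of $[X,2X]$.
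\begin{itemize}
\item[(1)] If $i\ge2$ and $0<\lambda\le|f^{(i)}|\le B\lambda$, then
\[
|S|\le C_{B,i}\big(X\lambda^{1/(2^i-2)}+X^{1-2^{2-i}}\lambda^{-1/(2^i-2)}\big).
\]
\item[(2)] If $T\ge X^4$ and $B^{-i}T\le X^i|f^{(i)}|/i!\le B^iT$ for all $1\le i\le10\lceil\log T/\log X\rceil+1$, then
\[
|S|\le C_BX\exp\big(-c_B\log^3X/\log^2T\big).
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lm_pointwise}
Let $N=2^j$.
\begin{itemize}
\item[(1)] For every integer $K\ge1$ there are $\eta,C>0$ such that $|F_j(r,x)|\le CN^{a-\eta}$ whenever $N^{-1/4}\le|r|\le N^K$.
\item[(2)] If $g$ is real analytic, then $|F_j(r,x)|\le CN^a\exp(-c\log^3N/\log^2r)$ whenever $r\ge\max\{2,N^8\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Let $k\ge2$, to be chosen in such a way that $\varepsilon=\varepsilon_k\ge N^{-1/4}$. We first reduce to one-dimensional sums, with constants independent of $k$.

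Take a smooth partition of unity $\{\zeta_y\}$ on $S^{d-1}$, with $|\nabla\zeta_y|\le C/\varepsilon$, subordinate to caps of radius $\varepsilon$ whose centres $y$ are $\varepsilon/2$-separated. For each $y$ choose $v\in\Z^d$ with $|v|\asymp1/\varepsilon$ which forms with $y$ an angle between $2\varepsilon$ and $4\varepsilon$. Set
\[
X=\Big\lfloor\frac N{10|v|}\Big\rfloor\asymp\varepsilon N,\qquad
W(\xi)=\psi(\xi/N)A(\xi)\zeta_y(\xi/|\xi|),\qquad \Phi(\xi)=\xi\cdot x-rg(\xi).
\]
The contribution of $y$ to $F_j(r,x)$ equals
\[
\frac1X\sum_{n\in\Z^d}\ \sum_{X<m\le2X}W(n+mv)e(\Phi(n+mv)).
\]
Consider an $n$ for which some $W(n+mv)$ is not zero. The segment $n+[0,2X]v$ has length at most $N/5$, and it contains a point with norm in $[N/2,2N]$ whose angle with $v$ is in $[\varepsilon,5\varepsilon]$. The distance from the line $\R v$ is constant along the segment. Hence all its points have norm in $[N/4,3N]$ and form with $v$ an angle in $[\varepsilon/2,10\varepsilon]$.

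It follows that there are $O(N^d)$ such pairs $(y,n)$, since each $n$ occurs for boundedly many $y$. It also follows that $m\mapsto W(n+mv)$ has supremum and total variation $O(N^{-(d+1)/2})$. By partial summation,
\begin{equation}\label{reduction}
|F_j(r,x)|\le CN^a\max\frac1X\Big|\sum e(f(m))\Big|,\qquad f(m)=\Phi(n+mv),
\end{equation}
where the maximum is over these pairs and over the subintervals of $[X,2X]$. By Lemma \ref{lm_derivatives} and homogeneity, with $T=\varepsilon^2|r|N$ and a constant $B$,
\begin{equation}\label{size}
B^{-i}T\le X^i|f^{(i)}|/i!\le B^iT\quad\text{on }[X,2X],\qquad 2\le i\le k.
\end{equation}

(1) Take $k=K+2$, so that $X\asymp N$. There is $2\le i\le k$ with $N^{-3/2}\le|r|N^{1-i}\le N^{-1/2}$, and $|f^{(i)}|\asymp|r|N^{1-i}$. Since $2^{2-i}>\frac32(2^i-2)^{-1}$, Lemma \ref{lm_classical} (1) saves a power of $N$ in \eqref{reduction}.

(2) Let $u=\log r/\log N\ge8$. By \eqref{trivial} we may assume that $\log N\ge C_1u^2$ with $C_1$ large. Take $k=\lceil100u\rceil$. Then $\varepsilon=c2^{-k}\ge N^{-1/4}$, and
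\[
N^{1/2}\le X\le N,\qquad X^4\le r\le T\le r^2,\qquad 10\lceil\log T/\log X\rceil+1\le k.
\]
The oscillation of $f'$ on $[X,2X]$ is $O(T/X)$, and $T/X\ge1$. After adding to $f$ an integer multiple of $m$, which does not change the sum, \eqref{size} also holds for $i=1$ with a larger $B$. Now apply Lemma \ref{lm_classical} (2).
\end{proof}

All our lower bounds come from testing $\Delta$ near $x=0$. Fix a smooth radial function $\phi\ge0$, supported in $\{1<|\xi|<2\}$ and equal to $1$ on $\{5/4\le|\xi|\le7/4\}$. Set
\[
G_j(r)=2^{-ja}\sum_n\phi(2^{-j}n)\widehat\Delta(r,n),\qquad w_j(n)=2^{1-ja}\phi(2^{-j}n)|A(n)|,
\]
where $\widehat\Delta(r,n)$ are the Fourier coefficients of $\Delta(r,\cdot)$. There is $j_0$, depending only on $d$, such that $\sum_nw_j(n)\asymp1$ for $j\ge j_0$.

\begin{lemma}\label{lm_test}
For $r\ge1$, locally uniformly in $g$,
\begin{equation}\label{Gj}
G_j(r)=\sum_nw_j(n)\cos(2\pi rg(n)-\kappa)+O(1/r).
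\end{equation}
If $p\ge2$, then with a constant independent of the body,
\begin{equation}\label{test}
\int_{\T^d}|\Delta(r,x)|^pdx\ge c\sum_{j\ge0}2^{js}|G_j(r)|^p.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{Gj} follows from Lemma \ref{lm_expansion}. For a function $f$ on $\T^d$, let $P_jf=\sum_n\phi(2^{-j}n)\widehat f(n)$. Poisson summation gives $|P_jf|\le C\|f\|_\infty$, and the Cauchy--Schwarz inequality gives $\sum_j2^{-jd}|P_jf|^2\le C\|f\|_2^2$. By interpolation, $\sum_j2^{-jd}|P_jf|^p\le C\|f\|_p^p$. This is \eqref{test}.
\end{proof}

\section{The case of an arbitrary body}

In this section we prove the statements that hold for every body. For a function $f(r,x)$ we write
\[
\|f\|_{q,\mu}^q=\int_\R\int_{\T^d}|f(R+t,x)|^qdx\,d\mu(t).
\]
The constants in the next three lemmas depend on $\Omega$, $L$ and the exponents, but not on $\mu$, $R$ or $j$.

\begin{lemma}\label{lm_strichartz}
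If $2<q<+\infty$ and $\gamma=(s(q)+1)/2$, then
\[
\|F_j\|_{q,\mu}^q\le C2^{js(q)}\sum_{i=0}^j2^{-\gamma(j-i)}\omega(2^{-i}).
\]
\end{lemma}

\begin{proof}
Let $N=2^j$, and let $\widetilde\psi$ be real, smooth, supported in $\{1/4\le|\xi|\le4\}$ and equal to $1$ on the support of $\psi$. Let $U(t)$ be the operator on $\T^d$ with multiplier $\widetilde\psi(n/N)e(-tg(n))$, so that $F_j(R+t,\cdot)=U(t)F_j(R,\cdot)$. By Poisson summation, the convolution kernel of $U(t)U(\tau)^*$ is
\[
N^d\sum_{m\in\Z^d}\int_{\R^d}\widetilde\psi(\xi)^2e\big(N(x+m)\cdot\xi-N(t-\tau)g(\xi)\big)d\xi.
\]
Let $|t-\tau|\le L$. If $|x+m|\ge1+2L\sup|\nabla g|$, integration by parts shows that the integral is $O((N|x+m|)^{-2d})$. The remaining integrals are bounded in number, and they are $O((1+N|t-\tau|)^{-a})$ because the Hessian of $g$ has rank $d-1$; see \cite[Chapter VIII]{Stein}. Interpolating with the $L^2$ bound, we get
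\[
\|U(t)U(\tau)^*\|_{L^{q'}\to L^q}\le Ck(t,\tau),\qquad k(t,\tau)=\big(N^d(1+N|t-\tau|)^{-a}\big)^{1-2/q}.
\]
By Young's inequality, the symmetric kernel $k$ maps $L^{q'}(\mu)$ to $L^q(\mu)$ with norm at most $\sup_t\|k(t,\cdot)\|_{L^{q/2}(\mu)}$. Since $a(q-2)/2=\gamma$, the $TT^*$ argument gives
\[
\|F_j\|_{q,\mu}^q\le C\|F_j(R,\cdot)\|_2^q\,N^{d(q-2)/2}\sup_t\int_\R(1+N|t-\tau|)^{-\gamma}d\mu(\tau).
\]
Now use \eqref{trivial}, and split the integral dyadically in $|t-\tau|$.
\end{proof}

When $p=p_1$ we need an estimate below the Strichartz exponent. It uses the bound on each Fourier coefficient of $F_j$, and not only the bound on its $L^2$ norm.

\begin{lemma}\label{lm_restriction}
If $2(d+2)/d<q<+\infty$, then $\|F_j\|_{q,\mu}^q\le C2^{js(q)}\omega(2^{-j})$.
\end{lemma}

\begin{proof}
We use the following restriction theorem. If $\Sigma\subset\R^d$ is a compact smooth hypersurface with positive definite second fundamental form and $q>2(d+2)/d$, then
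\begin{equation}\label{restriction}
\|\widehat{f\,dS}\|_{L^q(\R^d)}\le C\|f\|_{L^\infty(\Sigma)}.
\end{equation}
See \cite{Fefferman,Hormander} for $d=2$, and \cite{Tao} or \cite[Theorem 1]{BG} for $d\ge3$. It applies to $\Sigma=\{g=1\}$.

Let $N=2^j$, and let $\eta$ be a Schwartz function on $\R$ with $|\eta|\ge1$ on $[0,L]$ and with $\widehat\eta$ supported in $[-1,1]$. Then
\[
v(t,x):=\eta(t)F_j(R+t,x)=\int_\R e(-t\tau)V(\tau,x)d\tau,
\]
where
\[
V(\tau,x)=\sum_n\psi(n/N)A(n)e(-Rg(n))\widehat\eta(g(n)-\tau)e(n\cdot x).
\]
Observe that $V$ vanishes unless $|\tau|\le CN$.

Fix $\tau$, and multiply $V(\tau,\cdot)$ by a Schwartz function on $\R^d$ which has modulus at least $1$ on $[0,1]^d$ and spectrum in $\{|\xi|\le1/4\}$. The Fourier transform of the product is $O(N^{-(d+1)/2})$, and it is supported in $\{|\xi|\asymp N,\ |g(\xi)-\tau|\le C\}$. Use the coordinates $\xi=\lambda y$ with $y\in\Sigma$, in which $d\xi=\lambda^{d-1}|\nabla g(y)|^{-1}d\lambda\,dS(y)$. Minkowski's inequality in $\lambda$ and \eqref{restriction} give
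\[
\|V(\tau,\cdot)\|_{L^q(\T^d)}\le CN^{-(d+1)/2}N^{d-1-d/q}.
\]
By the Hausdorff--Young inequality in $t$ and Minkowski's inequality,
\[
\|v\|_{L^q(\R\times\T^d)}\le\Big(\int_\R\|V(\tau,\cdot)\|_{L^q(\T^d)}^{q'}d\tau\Big)^{1/q'}\le CN^{a-(d+1)/q}.
\]
Finally, $v$ is equal to its convolution in $t$ with $\varphi_N(t)=N\varphi(Nt)$, for a fixed Schwartz function $\varphi$. Hence $|v|^q\le C|v|^q*|\varphi_N|$. Since $\int|\varphi_N(t-\tau)|d\mu(t)\le CN\omega(1/N)$ for every $\tau$, we conclude that
\[
\|F_j\|_{q,\mu}^q\le CN\omega(1/N)N^{aq-d-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm_sum}
Let $2<p\le p_1$. There are $2<q<p$ and $\delta>0$, depending only on $d$ and $p$, such that, with
\[
m_j=\sum_{i=0}^j2^{-\delta(j-i)}2^{is}\omega(2^{-i}),\qquad
\sigma_j=2^{-ja}\sup_{t\in\operatorname{supp}\mu,\ x\in\T^d}|F_j(R+t,x)|,
\]
one has
\begin{align}
\|F_j\|_{q,\mu}^q&\le C2^{ja(q-p)}m_j,\label{block}\\
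\|F\|_{p,\mu}^p&\le C\sum_{j\ge0}\sigma_j^\delta m_j.\label{main}
\end{align}
\end{lemma}

\begin{proof}
Note that $s(q)=s+a(q-p)$. If $p<p_1$, then $s<1$, and we choose $q$ so close to $p$ that $\gamma=(s(q)+1)/2>s$. Lemma \ref{lm_strichartz} then gives \eqref{block} for all $\delta\le\gamma-s$. If $p=p_1$, we choose $2(d+2)/d<q<p_1$, and Lemma \ref{lm_restriction} gives \eqref{block} for all $\delta$. In both cases we take $\delta$ so small that $u=q+\delta<p$.

At a point $(R+t,x)$ with $t\in\operatorname{supp}\mu$, let $S=\sum_j2^{ja(p-u)}|F_j|^u$. Then
\[
|F_j|\le\min\big\{C2^{ja},\ S^{1/u}2^{-ja(p-u)/u}\big\}.
\]
Using the first bound when $2^{ja}\le S^{1/p}$ and the second otherwise, we get $\sum_j|F_j|\le CS^{1/p}$. Hence, almost everywhere,
\[
|F|^p\le CS\le C\sum_j\sigma_j^\delta\,2^{ja(p-q)}|F_j|^q.
\]
Integrating and using \eqref{block}, we obtain \eqref{main}.
\end{proof}

\begin{lemma}\label{lm_dirichlet}
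Let $s\ge0$. There are $c,c_0,C>0$ such that, for every $t_0\in\R$ and every sufficiently large $M$, some $R\in[M,\exp(CM^d)]$ satisfies
\[
I^p\ge c\int_{1/M\le|t-t_0|\le c_0}|t-t_0|^{-s}d\mu(t).
\]
If $d\not\equiv1\pmod4$, the same $R$ satisfies $I^p\ge c\mu(\{t_0\})\log M$.
\end{lemma}

\begin{proof}
Choose $0<\tau_0\le1/2$ and $c_1>0$ such that $c_1\le2\pi|\tau|g(\xi)\le\pi/8$ whenever $\tau_0\le|\tau|\le2\tau_0$ and $1\le|\xi|\le2$. Fix an integer $Q>4\pi/c_1$. By Dirichlet's theorem there is an integer $1\le m\le Q^{CM^d}$ such that $r_0=m(M+|t_0|)$ satisfies $\|r_0g(n)\|\le1/Q$ for all $|n|\le2M$. Put $R=r_0-t_0$.

Let $c_0=\tau_02^{-j_0}$ and $1/M\le|t-t_0|\le c_0$. Define $j$ by $\tau_0\le2^j|t-t_0|<2\tau_0$, so that $2^{j_0}\le2^j\le M$. If $w_j(n)\ne0$, then $2\pi(R+t)g(n)$ is congruent modulo $2\pi$ to a number which has the sign of $t-t_0$ and modulus in $[c_1/2,3\pi/16]$. Both $\kappa$ and the zeros of the cosine are multiples of $\pi/4$. So the cosines in \eqref{Gj} all have the same sign and are bounded away from zero. Hence $|G_j(R+t)|\ge c$, and by \eqref{test}
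\[
\int_{\T^d}|\Delta(R+t,x)|^pdx\ge c2^{js}\ge c|t-t_0|^{-s}.
\]
If $d\not\equiv1\pmod4$, then $|\cos\kappa|\ge1/\sqrt2$. In this case $|G_j(R+t_0)|\ge c$ whenever $2^{j_0}\le2^j\le M$, and \eqref{test} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}, {\rm(a)} implies {\rm(b)}]
Condition (a) forces $s<1$, and by Kendall's theorem we may assume that $p>2$. We have $\sigma_j\le C$ and $\sum_jm_j\le C\sum_j2^{js}\omega(2^{-j})<+\infty$. Now apply \eqref{main} and Lemma \ref{lm_expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exponent}, first assertion]
If $p<p(\mu)$, then $s<\alpha(\mu)$ and (a) holds. If $p>p(\mu)$, then $s>\alpha(\mu)$, so that $\limsup_{\rho\to0}\rho^{-s}\omega(\rho)=+\infty$. For $\rho\le c_0/2$ choose $t_0$ with $\mu([t_0+\rho,t_0+2\rho])\ge\omega(\rho)/2$. Lemma \ref{lm_dirichlet} gives $\limsup_{R\to+\infty}I^p\ge c\rho^{-s}\omega(\rho)$, with $c$ independent of $\rho$.
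\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_endpoint} {\rm(1)} and {\rm(2)}]
Here $s=\alpha$ and $m_j\le C(1+j)^b$. By Lemma \ref{lm_expansion} it suffices to estimate $F$. Fix $K$. If $2^{jK}\ge R+L$, then $\sigma_j\le C_K2^{-j\eta}$ by Lemma \ref{lm_pointwise} (1), with $\eta>0$ depending on $K$. For the other $j$ we use $\sigma_j\le C$. By \eqref{main},
\[
\|F\|_{p,\mu}^p\le C\big(K^{-1}\log(R+L)\big)^{b+1}+C_K',
\]
where $C$ does not depend on $K$. Since $K$ is arbitrary, $I^p=o(\log^{b+1}R)$.

In the analytic case, Lemma \ref{lm_pointwise} (1) with $K=8$ and Lemma \ref{lm_pointwise} (2) give
\[
\sigma_j\le C2^{-j\eta}+C\exp(-cj^3/\log^2R).
\]
Hence $\sum_j\sigma_j^\delta(1+j)^b\le C\log^{2(b+1)/3}R$.

Finally, let $b=0$ and let $\lambda$ be large. By \eqref{trivial} there is $J$ with $2^{Ja}\asymp\lambda$ and $\sum_{j\le J}|F_j|\le\lambda/2$. By \eqref{block} and Chebyshev's inequality, the set where $|F|>\lambda$ has measure at most
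\[
C\lambda^{-q}\Big(\sum_{j>J}\|F_j\|_{q,\mu}\Big)^q\le C\lambda^{-q}2^{Ja(q-p)}\le C\lambda^{-p}.\qedhere
\]
\end{proof}

Corollaries \ref{cor_dirac} and \ref{cor_uniform} follow from these results, with $\alpha=0$ and $\alpha=1$ respectively. Their lower bounds come from Lemma \ref{lm_dirichlet} with $t_0=0$, since $\log M\ge c\log\log R$.

\section{The case of the ball and of a typical body}

In Lemma \ref{lm_dirichlet} all the blocks $F_j$ are made large near the same point $t_0$. For the ball and for a typical body, each block can be made large where $\mu$ is most concentrated at the scale $2^{-j}$.

\begin{lemma}\label{lm_squarefree}
For large $N$, the shell $\{5N/4\le|n|\le7N/4\}$ contains at least $cN^d$ integer points with $|n|^2$ squarefree. These points are primitive.
\end{lemma}

\begin{proof}
For a prime $\ell$, let $\varrho_\ell<1$ be the proportion of classes $n$ modulo $\ell^2$ with $\ell^2\mid|n|^2$. If $\ell$ is odd, the congruence $|n|^2\equiv0\pmod\ell$ has at most $2\ell^{d-1}$ solutions, and each nonzero solution lifts to $\ell^{d-1}$ solutions modulo $\ell^2$. So $\varrho_\ell\le2\ell^{-2}+\ell^{-d}\le3\ell^{-2}$.

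For fixed $Y$, the points with $\ell^2\nmid|n|^2$ for all $\ell\le Y$ have asymptotic density at least $\prod_\ell(1-\varrho_\ell)>0$ in the shell. The primes $Y<\ell\le\sqrt N$ remove at most $CN^d/Y$ further points. A positive integer $m\le4N^2$ has $O(N^{d-2+1/4})$ representations as a sum of $d$ squares. Hence the primes $\ell>\sqrt N$ remove at most $CN^{d-2+1/4}\sum_{\ell>\sqrt N}N^2\ell^{-2}=O(N^{d-1/4})$ points. It suffices to take $Y$ large.
\end{proof}

We enlarge $j_0$ so that this lemma applies to $N\ge2^{j_0}$, and we set
\[
\Lambda(J)=\sum_{j=j_0}^J2^{js}\omega(2^{-j}).
\]
We divide $\Z^d\setminus\{0\}$ into classes $[n]$, and define integers $\ell(n)\ge1$, in one of two ways.
\begin{itemize}
\item[(i)] For an arbitrary body, $\ell(n)$ is the greatest common divisor of the coordinates of $n$, and the classes are the rays from the origin.
\item[(ii)] For the unit ball, $\ell(n)^2$ is the largest square dividing $|n|^2$, and the classes are the level sets of $|n|/\ell(n)$.
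\end{itemize}
In both cases $|n|/\ell(n)$ and $g(n)/\ell(n)$ depend only on $[n]$. Given real numbers $\vartheta_{[n]}$, put
\[
H_j(t)=\sum_nw_j(n)\cos\big(2\pi tg(n)+2\pi\ell(n)\vartheta_{[n]}-\kappa\big).
\]

\begin{lemma}\label{lm_phases}
Let $p\ge2$, and fix a body $\Omega$ and one of the two divisions above. There are $c_2,c_3>0$ such that for every $J\ge j_0$ one can choose the numbers $\vartheta_{[n]}$ with the following property. Let $\Omega'$ be any body, with associated functions $G_j'$, and let $R\ge2$. If
\begin{equation}\label{close}
|G_j'(R+t)-H_j(t)|\le c_2\qquad\text{for }j_0\le j\le J\text{ and }0\le t\le L,
\end{equation}
then $I(\Omega',\mu,p,R)^p\ge c_3\Lambda(J)$.
\end{lemma}

\begin{proof}
Choose $c_4>0$ with $2\pi c_4g(\xi)\le\pi/3$ for $|\xi|\le2$. For $j\ge0$ choose intervals $E_j=[t_j,t_j+c_42^{-j}]$ with $\mu(E_j)\ge c\,\omega(2^{-j})$. If $2^j\le|n|/\ell(n)<2^{j+1}$, let $\vartheta_{[n]}$ be a random point of $[0,1]$ with density
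\[
1+\cos\big(2\pi\vartheta+2\pi t_jg(n)/\ell(n)-\kappa\big).
\]
The terms of $H_j$ with $\ell(n)\ge2$ have mean zero. By Lemma \ref{lm_squarefree}, for $t\in E_j$ and $j\ge j_0$,
\[
\E H_j(t)=\frac12\sum_{\ell(n)=1}w_j(n)\cos(2\pi(t-t_j)g(n))\ge2c_2
\]
with some $c_2>0$. So there is a choice of the $\vartheta_{[n]}$ for which
\[
\sum_{j=j_0}^J2^{js}\int_{E_j}H_j(t)d\mu(t)\ge2c_2\sum_{j=j_0}^J2^{js}\mu(E_j).
\]
Under \eqref{close}, the same inequality holds with $|G_j'(R+t)|$ in place of $H_j(t)$ and $c_2$ in place of $2c_2$. By H\"older's inequality,
\[
\sum_{j=j_0}^J2^{js}\int_{E_j}|G'_j(R+t)|^pd\mu(t)\ge c_2^p\sum_{j=j_0}^J2^{js}\mu(E_j),
\]
and we conclude by \eqref{test}.
\end{proof}

\begin{lemma}\label{lm_perturb}
For each primitive point $n$ with $|n|\le M$, let $h_n$ be a real number with $|h_n|\le D$. There is a function $h$, smooth in $\R^d\setminus\{0\}$ and homogeneous of degree one, such that $h(n)=h_n$ at these points and $\|h\|_{C^k(S^{d-1})}\le C_kDM^{2k}$ for every $k$.
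\end{lemma}

\begin{proof}
Two distinct primitive points $n,n'$ are either opposite or satisfy $|n\wedge n'|\ge1$. So their directions form an angle at least $M^{-2}$. On the sphere, take a sum of bumps of radius $M^{-2}/3$ centred at the points $n/|n|$, with heights $h_n/|n|$.
\end{proof}

\begin{lemma}\label{lm_baire}
Let $p\ge2$ and $\Psi(R)>0$. Assume that there are integers $J(R)\to+\infty$ with $J(R)=o(\log R)$ and $\limsup_{R\to+\infty}\Lambda(J(R))/\Psi(R)=+\infty$. Then $\limsup_{R\to+\infty}I^p/\Psi(R)=+\infty$ for a typical body.
\end{lemma}

\begin{proof}
Let $\mathcal U_k$ be the set of $g\in\mathcal G$ such that $I^p>k\Psi(R)$ for some $R\ge k$. For fixed $R$, the norm $I$ is continuous in $g$ by dominated convergence. So $\mathcal U_k$ is open, and it remains to show that it is dense.

Fix $g\in\mathcal G$. For large $R$, let $J=J(R)$, and let $\vartheta_{[n]}$ be given by Lemma \ref{lm_phases} for the division (i). For primitive $n$ with $|n|\le2^{J+1}$, choose $0\le h_n<1/R$ with $R(g(n)+h_n)\equiv\vartheta_{[n]}\pmod1$. Let $g'=g+h$, with $h$ as in Lemma \ref{lm_perturb}. Since $2^J=R^{o(1)}$, we have $g'\to g$ in $C^\infty(S^{d-1})$ as $R\to+\infty$. In particular $g'\in\mathcal G$, and its weights are $(1+o(1))w_j(n)$, uniformly in $j$ and $n$. For $|n|\le2^{J+1}$ and $0\le t\le L$,
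\[
(R+t)g'(n)\equiv\ell(n)\vartheta_{[n]}+tg(n)+O(2^J/R)\pmod1.
\]
By \eqref{Gj}, condition \eqref{close} holds for large $R$. Thus the body with support function $g'$ satisfies $I^p\ge c_3\Lambda(J(R))$. Hence $g'\in\mathcal U_k$ along a sequence $R\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}, except for the last assertion]
Clearly (b) implies (c). Assume that (a) fails, so that $p>2$ and $\Lambda(J)\to+\infty$. Let $\Omega$ be the unit ball, fix $J$, and apply Lemma \ref{lm_phases} with the division (ii). The numbers $g(n)/\ell(n)$ attached to distinct classes are square roots of distinct squarefree integers, so they are linearly independent over $\mathbb Q$ \cite{Besicovitch}. By Kronecker's theorem there are arbitrarily large $R$ for which $Rg(n)/\ell(n)$ is as close as we wish to $\vartheta_{[n]}$ modulo $1$, for all $|n|\le2^{J+1}$. By \eqref{Gj}, condition \eqref{close} then holds with $\Omega'=\Omega$. So $\limsup_{R\to+\infty}I^p\ge c_3\Lambda(J)$ for all $J$, and (c) fails. The statement on typical bodies is Lemma \ref{lm_baire} with $\Psi=1$ and $J(R)=\lfloor\sqrt{\log R}\rfloor$.
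\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exponent}, second assertion]
If $s>\alpha(\mu)$, then $\Lambda(J)\ge2^{cJ}$ for infinitely many $J$. Apply Lemma \ref{lm_baire} with $J(R)=\lfloor\sqrt{\log R}\rfloor$ and $\Psi(R)=\log^kR$, for $k=1,2,\dots$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_endpoint} {\rm(3)}]
Here $\Lambda(J)\ge cJ^{b+1}$ for large $J$. We may increase $\varepsilon(R)$ so that $\varepsilon(R)\ge1/\log R$. Then apply Lemma \ref{lm_baire} with $\Psi(R)=\varepsilon(R)\log^{b+1}R$ and $J(R)=\lfloor\varepsilon(R)^{1/(2b+2)}\log R\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fourier}]
Majorizing the characteristic function of an interval by a Fej\'er kernel, for $0<\rho\le1$ we get
\[
\omega(\rho)\le C\rho\int_{|\xi|\le1/\rho}|\widehat\mu(\xi)|d\xi\le
\begin{cases}
C\rho^{\min\{\beta,1\}}&\text{if }\beta\ne1,\\
C\rho\log(2/\rho)&\text{if }\beta=1.
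\end{cases}
\]
So the upper bounds follow from Theorems \ref{thm_exponent} and \ref{thm_endpoint}. For their optimality, take a Dirac mass if $\beta=0$, the density $t^{\beta-1}$ on $(0,1)$ if $0<\beta<1$, the density $-\log|t-1|$ on $(0,2)$ if $\beta=1$, and a smooth density if $\beta>1$. These measures have the required Fourier decay, and for each of them $\omega(\rho)$ is comparable to the upper bound above. The same two theorems apply.
\end{proof}

\section{The case of an exceptional body}

It remains to prove the last assertion of Theorem \ref{thm_criterion}. We construct a body whose support function is rational on $\Z^d$, and for which a sparse set of blocks $F_j$ can be large only near integer radii.

\begin{lemma}\label{lm_exceptional}
There are a body and an increasing sequence of integers $j_k\ge2k$, $k\ge1$, such that
\[
|F_j(r,x)|\le C2^{-k}2^{ja}\qquad\text{whenever }|j-j_k|\le k\text{ and }\|r\|\ge4^{-k}.
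\]
\end{lemma}

\begin{proof}
Start from $g_0(\xi)=|\xi|$, $M_0=0$ and $Q_0=1$, and fix a small $c_5>0$. We shall construct support functions $g_k$, with amplitudes $A_k$, and integers $j_k$, $Q_k$ and $M_k=2^{j_k+k+1}$, with the following properties.
\begin{itemize}
\item[(1)] $\|g_k-g_{k-1}\|_{C^{k+1}(S^{d-1})}\le c_54^{-k}$.
\item[(2)] $g_k(n)=g_{k-1}(n)$ for $|n|\le M_{k-1}$, and $Q_kg_k(n)\in\Z$ for $|n|\le M_k$.
\item[(3)] If $|j-j_k|\le k$ and $\|r\|\ge4^{-k}$, then $|S_j(r,x)|\le2^{-k}$, where
\[
S_j(r,x)=2^{-ja}\sum_n\psi(2^{-j}n)A_{k-1}(n)e(n\cdot x-rg_k(n)).
\]
\end{itemize}
By (1), the $g_k$ belong to $\mathcal G$ and converge to some $g\in\mathcal G$, whose amplitude is $A=(1+O(4^{-k}))A_{k-1}$. By (2), $g(n)=g_k(n)$ for $|n|\le M_k$. So (3) implies the lemma.

Assume that step $k-1$ is complete. We first choose a large integer $D$, and then $N=2^{j_k}$ sufficiently large. Constants may depend on $k$, $D$ and the previous steps, but not on $N$. Put $Q=Q_k=D!\,Q_{k-1}N^{2k+7}$. For primitive $n$ with $M_{k-1}<|n|\le M_k$, prescribe
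\[
g_k(n)=\frac{z(n)+Z_n}Q,\qquad z(n)=\lfloor Qg_{k-1}(n)\rfloor,
\]
where the $Z_n$ are independent and uniformly distributed in $\{1,\dots,N^4\}$. For primitive $n$ with $|n|\le M_{k-1}$, prescribe $g_k(n)=g_{k-1}(n)$. Lemma \ref{lm_perturb} realizes these values with
\[
\|g_k-g_{k-1}\|_{C^{k+1}(S^{d-1})}\le CN^4Q^{-1}M_k^{2k+2}=O(1/N).
\]
So (1) and (2) hold for every outcome, and we turn to (3).

Let $|j-j_k|\le k$, and group the terms of $S_j(r,x)$ along rays. This gives a sum of independent random variables, indexed by the primitive $n$ with $|n|\le M_k$ and bounded by $CN^{1-d}/|n|$. The squares of these bounds have sum $O(N^{-d}\log N)$. By Hoeffding's inequality, the probability that $|S_j-\E S_j|>N^{-1/2}$ at a given point $(r,x)$ is at most $4\exp(-cN^{d-1}/\log N)$. The functions $S_j$ and $\E S_j$ have period $Q$ in $r$ and gradient $O(N)$. A net of mesh $N^{-2}$ in $[0,Q]\times\T^d$ has $N^{O(1)}$ points. Hence there is an outcome for which $S_j-\E S_j=O(N^{-1/2})$, uniformly in $j$, $r$ and $x$.

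We now estimate $\E S_j$ for $\|r\|\ge4^{-k}$. Let $\ell(n)$ be the greatest common divisor of the coordinates of $n$. The terms with $\ell(n)>D$ contribute at most $C'\sum_{\ell>D}\ell^{-d}$, with $C'$ independent of $D$ and $N$. We choose $D$ so that this is at most $2^{-k-1}$. It suffices to show that, for each $\ell\le D$, the terms with $\ell(n)=\ell$ contribute $o(1)$ as $N\to+\infty$, uniformly in $r$ and $x$. For these terms $|n/\ell|>M_{k-1}$, and
\[
\E\,e(-rg_k(n))=\zeta\,e\big(-r\ell z(n/\ell)/Q\big),\qquad \zeta=N^{-4}\sum_{Z=1}^{N^4}e(-r\ell Z/Q).
\]
If $\|r\ell/Q\|\ge N^{-3}$, then $|\zeta|\le1/N$ and we are done. Otherwise $r=uQ/\ell+r'$, with $u\in\Z$ and $|r'|\le QN^{-3}$. Since $Q/\ell$ is an integer, $|r'|\ge\|r\|\ge4^{-k}$. Moreover,
\[
r\ell z(n/\ell)/Q\equiv r'g_{k-1}(n)+O(N^{-3})\pmod1.
\]
By M\"obius inversion, the modulus of the contribution is therefore at most
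\[
O(N^{-3})+\sum_{m\ge1}\Big|2^{-ja}\sum_{n\in\ell m\Z^d}\psi(2^{-j}n)A_{k-1}(n)e(n\cdot x-r'g_{k-1}(n))\Big|.
\]
The $m$-th term is trivially $O(m^{-d})$. It is also the modulus of an average of translates of $2^{-ja}F_j(r',\cdot)$, where $F_j$ is formed with $g_{k-1}$. So it is $O(N^{-\eta})$, by Lemma \ref{lm_pointwise} (1) with $K=2k+8$. Since $\sum_m\min\{m^{-d},N^{-\eta}\}=o(1)$, property (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}, last assertion]
Let $0<s<1$, and take the body of Lemma \ref{lm_exceptional}. Let $\mu=\sum_{k\ge1}\mu_k$, where $\mu_k$ has mass $2^{-sj_k}$ and is uniformly distributed on $[2^{-k},2^{-k}+2^{-j_k}]$. Then $2^{sj_k}\omega(2^{-j_k})\ge1$ for all $k$, so that (a) fails.

We apply Lemma \ref{lm_sum} to each $\mu_k$, with $L=1$. For this measure, $2^{is}\omega(2^{-i})$ equals $2^{-s(j_k-i)}$ if $i\le j_k$, and $2^{-(1-s)(i-j_k)}$ if $i\ge j_k$. Hence $m_j\le C2^{-\delta'|j-j_k|}$ for some $\delta'>0$, and \eqref{main} gives $\|F\|_{p,\mu_k}^p\le C$ for all $k$ and $R$.

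If $\|R+2^{-k}\|\ge2\cdot4^{-k}$, then $\|R+t\|\ge4^{-k}$ on the support of $\mu_k$. In this case $\sigma_j\le C2^{-k}$ for $|j-j_k|\le k$, and \eqref{main} gives
\[
\|F\|_{p,\mu_k}^p\le C(2^{-\delta k}+2^{-\delta'k}).
\]
If the condition on $R$ fails for two indices $k<k'$, then
\[
2^{-k-1}\le\|2^{-k}-2^{-k'}\|\le4\cdot4^{-k},
\]
so that $k\le3$. Thus for each $R$ it fails for at most four indices. Summing over $k$ and using Lemma \ref{lm_expansion}, we conclude that $I$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRRS} D. Beltran, J. Roos, A. Rutar and A. Seeger, \emph{A fractal local smoothing problem for the wave equation}, arXiv:2501.12805.

\bibitem{Besicovitch} A. S. Besicovitch, \emph{On the linear independence of fractional powers of integers}, J. London Math. Soc. \textbf{15} (1940), 3--6.

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

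\bibitem{BCGT} L. Brandolini, L. Colzani, G. Gigante and G. Travaglini, \emph{$L^p$ and Weak-$L^p$ estimates for the number of integer points in translated domains}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 471--480; arXiv:1503.06719.

\bibitem{CHL} C.-H. Cho, S. Ham and S. Lee, \emph{Fractal Strichartz estimate for the wave equation}, arXiv:1611.00206.

\bibitem{CGG} L. Colzani, B. Gariboldi and G. Gigante, \emph{$L^p$ norms of the lattice point discrepancy}, arXiv:1805.06520.

\bibitem{Fefferman} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

\bibitem{Hardy} G. H. Hardy, \emph{On Dirichlet's divisor problem}, Proc. London Math. Soc. (2) \textbf{15} (1916), 1--25.

\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. \textbf{206} (2011), 55--92.

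\bibitem{Herz} C. S. Herz, \emph{Fourier transforms related to convex sets}, Ann. of Math. (2) \textbf{75} (1962), 81--92.

\bibitem{Hormander} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. \textbf{11} (1973), 1--11.

\bibitem{Huxley} M. N. Huxley, \emph{A fourth power discrepancy mean}, Monatsh. Math. \textbf{173} (2014), 231--238.

\bibitem{IKKN} A. Ivi\'c, E. Kr\"atzel, M. K\"uhleitner and W. G. Nowak, \emph{Lattice points in large regions and related arithmetic functions: recent developments in a very classic topic}, Elementare und analytische Zahlentheorie, Franz Steiner, Stuttgart, 2006, 89--128.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, Providence, 2004.

\bibitem{Jarnik} V. Jarn\'{\i}k, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926), 500--518.

\bibitem{Kendall} D. G. Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. Oxford Ser. \textbf{19} (1948), 1--26.

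\bibitem{LLR} J. B. Lee, S. Lee and L. Roncal, \emph{Strichartz and local smoothing estimates for the fractional Schr\"odinger equations over fractal time}, arXiv:2508.16102.

\bibitem{MRSTT} K. Matom\"aki, M. Radziwi{\l}{\l}, X. Shao, T. Tao and J. Ter\"av\"ainen, \emph{Singmaster's conjecture in the interior of Pascal's triangle}, Q. J. Math. \textbf{73} (2022), 1137--1177; arXiv:2106.03335.

\bibitem{Muller} W. M\"uller, \emph{Lattice points in large convex bodies}, Monatsh. Math. \textbf{128} (1999), 315--330.

\bibitem{Nicola} F. Nicola, \emph{Slicing surfaces and the Fourier restriction conjecture}, Proc. Edinb. Math. Soc. (2) \textbf{52} (2009), 515--527.

\bibitem{PS} L. Parnovski and A. V. Sobolev, \emph{On the Bethe--Sommerfeld conjecture for the polyharmonic operator}, Duke Math. J. \textbf{107} (2001), 209--238.

\bibitem{Schlie} S. Schlie, \emph{On the randomized lattice-point count problem}, arXiv:2611.16769.

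\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Strichartz} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{Tao} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. \textbf{13} (2003), 1359--1384.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Wu} X. Wu, \emph{Higher moments for lattice point discrepancy of convex domains and annuli}, arXiv:2009.03208.

\end{thebibliography}

\end{document}
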